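# Total Reflection and Exact Crystalline Order in Laser-Driven Dipolar Condensates at Fixed Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light and magnetic dipoles can each crystallize a Bose-Einstein condensate. For a dipolar gas in two non-interfering beams, their competition has been mapped numerically in a finite box, and the energy was thought to diverge in the limit of fixed density. We prove that this limit is finite and study its phases without expanding about a uniform state. Every energetically stable state of extensive energy transmits at most a fraction $C/L^2$ of the light, at any nonzero intensity and any dipolar strength. The ground-state energy equals that of the gas in a rigid optical lattice, up to an error linear in the susceptibility. In explicit regimes the ground state is a unique, exactly periodic crystal with the laser at a photonic band edge. For a class of roton-unstable gases at small susceptibility, magnetic order survives in weak light and disappears in strong light.

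## I. Introduction

Long-range forces allow a superfluid to choose a lattice spacing of its own. Magnetic dipoles do this through a roton instability [1], and so does light that is rescattered along a waveguide [2,3] or through the gas itself [4–6]. Combining the two mechanisms brings two length scales into play. Recent numerical work finds planar quasicrystals when a dipolar gas is coupled to a feedback mirror [7].

Here we consider the system of Mishra, Ostermann, Mivehvar and Venkatesh [8], an elongated dipolar condensate in two counterpropagating beams of orthogonal polarization. They found two rotons in the spectrum of the uniform gas. Their simulations show an unordered state (S), a magnetic crystal (MC), a light crystal (LC) and a light-magnetic crystal (LMC). The spectrum has a pole at the Bragg momentum, which they regularize by the box size. Ostermann, Piazza and Ritsch [4] had noted that the linear threshold vanishes if the box grows at fixed density. Both papers conclude that the energy then diverges, and attribute this to the neglect of retardation.

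Which phases does a long cloud of fixed density actually have? We show that the model answers this question without modification. The energy is extensive. The reflection coefficient, which separates S and MC from the other phases in Ref. [8], tends to one in modulus at every nonzero intensity. We also construct the LC ground state, prove its uniqueness, and prove that it gives way to an LMC in an explicit regime. All results are analytical.

Several ingredients are known. Optical forces can be derived from a scattering phase [9], and the phase variable used below underlies the rotation number of Johnson and Moser [10]. Back-action is known to contract lattices made by interfering beams, keeping the light out of the stop band [11,12]. Our signed-area test of stability resembles Goh's condition in optimal control [13].

Section II gives the model and its exact energy. Section III treats instabilities and transmission, Sec. IV the thermodynamic limit and the periodic crystal, and Sec. V the phase diagram. The proofs are in Appendices A–F.

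## II. Model

We use the extended Gross-Pitaevskii model of Ref. [8], with the two transverse widths arbitrary but fixed. The units are the inverse laser wave number, the recoil energy and the mean line density. Thus $\psi(0)=\psi(L)=0$, and $n=|\psi|^2$ obeys $\int n\,dx=L$. The atomic energy is

$$
E_{\rm at}=\int\big[|\psi'|^2+f(n)\big]dx+\frac12\iint n(x_1)W(x_1-x_2)n(x_2)\,dx_1dx_2,
\tag{1}
$$

with $f(n)=\frac12g_0n^2+\frac25\gamma n^{5/2}$. The coupling $g_0\propto g-g_d$ is the contact strength minus the dipolar strength and may have either sign. The Lee-Huang-Yang (LHY) coefficient is $\gamma>0$.

The remaining dipolar interaction [14] is $\hat W(p)=w_0[1-Qe^Q\Gamma(0,Q)]$, where $Q=\ell^2p^2$, $w_0\propto g_d$, and $\ell$ is set by the transverse widths. The bracket equals $\int_0^\infty \tau e^{-\tau}(\tau+Q)^{-1}d\tau$, so

$$
W(x)=\frac{w_0}{2\ell}\int_0^\infty\sqrt\tau\,e^{-\tau-\sqrt\tau|x|/\ell}\,d\tau .
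$$

We use only that $W\ge0$ decreases with $|x|$, that $\hat W\ge0$, and that $|x^jW^{(j)}(x)|\le C_j(1+|x|)^{-3}$.

The fields $u_L,u_R$ are incident with unit amplitude from the left and the right, and solve

$$
u''+(1+\chi n)u=0 .
\tag{2}
$$

With the total intensity $F=|u_L|^2+|u_R|^2$, the condensate obeys

$$
i\partial_t\psi=\big[-\partial_x^2+f'(n)+W*n-vF\big]\psi .
\tag{3}
$$

Here $v$ is the light shift of one beam and $0<\chi\le1$ is the mean susceptibility. In the notation of Ref. [8], $v=\alpha E_0^2/E_{\rm rec}$ and $\chi L=2\pi\zeta$. The thermodynamic limit is $L\to\infty$ at fixed $v$ and $\chi$. Throughout, $c$ and $C$ denote positive constants independent of system size.

Because $F$ depends on $n$, the potential energy $-v\int Fn$ does not generate Eq. (3). Let $r$ and $t$ be the reflection and transmission amplitudes, and let $\theta=\arg t$ be continued from $\theta=0$ at $n=0$. Appendix A shows that $\delta\theta/\delta n=\chi F/4$. Equation (3) is therefore the Hamiltonian flow of

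$$
\mathcal E[\psi]=E_{\rm at}[\psi]-\frac{4v}{\chi}\,\theta[n].
\tag{4}
$$

Imaginary-time propagation lowers this functional, and ground states are its minimizers.

Write a real solution of Eq. (2) as $u=\varrho\sin\varphi$, $u'=\varrho\cos\varphi$. Then

$$
\varphi'=1+\chi n\sin^2\varphi .
\tag{5}
$$

For every such solution (Appendix A),

$$
\Big|\theta-\chi\int_0^L n\sin^2\varphi\,dx\Big|<\frac\pi2,
\qquad 0\le\theta\le\chi\int_0^L n\,dx .
\tag{6}
$$

The optical energy thus lies between $-4vL$ and $0$, and cannot diverge per unit length.

## III. Collective instabilities and total reflection

Without light, the Bogoliubov spectrum is $\epsilon^2=2p^2S(p)$, where

$$
S(p)=\tfrac12p^2+g_0+\tfrac32\gamma+\hat W(p).
$$

The magnetic roton is unstable if $S(p)<0$ for some $p$.

The optical contribution can be computed about an arbitrary density. There is a complex solution $Z$ of Eq. (2) with $|Z|^2=F$, whose real and imaginary parts have Wronskian $2|t|$. For density perturbations $h$ with $\int hZ^2=\int h|Z|^2=0$, the second variation of the phase is

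$$
\theta''[h]=-\frac{\chi^2}{8|t|}\iint_{x_1<x_2}h(x_1)h(x_2)\,
\mathrm{Im}\big[\bar Z(x_1)^2Z(x_2)^2\big]\,dx_1dx_2 .
\tag{7}
$$

For a uniform cloud at small $\chi$, $Z\simeq\sqrt2e^{ix}$. Equation (7) then adds $-4v\chi/(p^2-4)$ to $S(p)$, which is the pole found in Refs. [4,8].

In general, the double integral is twice the signed area of the closed curve $x\mapsto\int_0^x hZ^2$. This area can grow as $L^2$, while the atomic cost of $h$ grows as $L$. Stability is possible only if $Z$ is nearly a pure standing wave, that is, if $|t|$ is small.

**Theorem 1 (total reflection).** Fix the atomic couplings and numbers $K$ and $v_{\max}$. There are $C$ and $L_0$ such that the following holds for $0<v\le v_{\max}$, $0<\chi\le1$ and $L\ge L_0$. Every stationary state with $E_{\rm at}\le KL$, whose second variation of $\mathcal E$ at fixed atom number is nonnegative, satisfies

$$
1-|r|^2=|t|^2\le\frac{C}{(v\chi L)^2}.
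\tag{8}
$$

The proof is in Appendix B. By Eq. (6), ground states satisfy the energy hypothesis. The theorem also covers metastable states, which are numerous at strong dipolar coupling [8].

The weakly reflecting S and MC regions are therefore confined to $v\lesssim1/\zeta$. They are visible at the value $\zeta=0.1$ simulated in Ref. [8], but shrink to the axis $v=0$ in the thermodynamic limit.

## IV. Periodic crystallization in the thermodynamic limit

By Eq. (5), the optical phase increases monotonically, so we can use it as the coordinate. Take $\varphi(0)=0$ and set

$$
y=\varphi(x)\in[0,Y],\qquad a(y)=|\psi(x)|,\qquad \sigma=1+\chi a^2\sin^2y .
$$

Conversely, any $a(y)$ defines a density through $dx=dy/\sigma$. With $m=a^2/\sigma$, the atom number and length are $N=\int m\,dy$ and $L=\int dy/\sigma$.

For $\psi\ge0$, Eq. (6) gives $|\mathcal E-H_\chi|\le2\pi v/\chi$, where

$$
H_\chi[a]=\int\Big[\sigma a'^2+\frac{f(a^2)-4va^2\sin^2y}{\sigma}\Big]dy
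+\frac12\iint m(y_1)m(y_2)W(X_{12})\,dy_1dy_2
\tag{9}
$$

and $X_{12}=|\int_{y_1}^{y_2}dy/\sigma|$. For complex $\psi$, $\mathcal E[\psi]\ge\mathcal E[|\psi|]$.

The Helmholtz equation has now been eliminated. Moreover, $H_0$ is the energy of the gas in the rigid lattice $-4v\sin^2y$. This is the lattice that the beams would form if they interfered. At $\chi=0$ we take $H_0$ as the energy, in boxes with $L\in\pi\mathbb Z$.

**Theorem 2 (thermodynamic limit).** For all atomic couplings, $v\ge0$ and $0\le\chi\le1$, the ground-state energy per length converges to a finite limit $e(v,\chi)$. Uniformly for $v\le v_{\max}$,

$$
|e(v,\chi)-e(v,0)|\le C\chi .
\tag{10}
$$

To identify the ground state we introduce

$$
\Omega_\chi=H_\chi-\mu N+PL .
$$

If $a$ has period $M\pi$, these functionals are evaluated per period, with $y_2$ running over the whole line. The symbol $\|\cdot\|$ is the $L^2(dy)$ norm.

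We call $(v,\chi)$ *regular* if there are $\mu$, $P$, $c>0$ and a positive $\pi$-periodic profile $a_*$ such that $N[a_*]=L[a_*]$, $\Omega_\chi[a_*]=0$, and

$$
\Omega_\chi[a]\ge c\|a-a_*\|^2
\tag{11}
$$

for every $M$ and every $M\pi$-periodic $a\ge0$. Section V exhibits such points.

**Theorem 3 (exact light crystal).**

(a) The regular points form a relatively open subset of $\{v\ge0,\ 0\le\chi\le1\}$, on which $a_*$ varies smoothly.

(b) At a regular point with $\chi>0$, $\min\mathcal E=eL+O(1)$, and every state in the box obeys

$$
\mathcal E[\psi]\ge eL+c\int_0^Y(a-a_*)^2dy-C .
\tag{12}
$$

(c) The corresponding density $n_*(x)$ has period $d$, where

$$
\pi/d=1+\chi\langle n_*\sin^2\varphi\rangle
\tag{13}
$$

and the brackets denote the average over $x$. In this crystal Eq. (2) has an antiperiodic solution with one node per period. The laser thus lies at an edge of the first photonic gap.

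By Eq. (12), the total squared deviation of a ground state from the crystal stays bounded however long the cloud becomes. No periodic ansatz is involved.

## V. Phase diagram

Since $|r|\to1$ for all $v>0$, reflection no longer distinguishes the phases. We use instead

$$
\Delta^2=\frac1Y\inf_b\int_0^Y(a-b)^2dy ,
$$

where $b$ runs over all $\pi$-periodic functions. We speak of an LC if $\Delta\to0$, so that almost all optical cells are alike. We speak of an LMC if $\Delta$ stays positive. At a regular point with $\chi>0$, Eq. (12) gives $\Delta^2\le C/L$.

**Theorem 4 (LC regions).** The following points are regular, and hence so is a neighborhood of each:

1. $\chi=0$ and any $v$, if $g_0\ge0$, that is, $g_d\le g$.
2. $\chi=0$ and all sufficiently large $v$, for any dipolar strength.
3. $v=0$ and any $\chi$, if the gas without light is strictly inside its uniform phase. By this we mean that the uniform state still attains the ground-state energy density when $g_0$ is slightly lowered.

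In case 3, the whole interior of the S phase turns into an LC under arbitrarily weak light. Here $a_*=1$ at $v=0$ for every $\chi$. Smoothness and linear response to the potential $2v\cos2y$ then give the contrast

$$
\frac{n_{\max}-n_{\min}}{n_{\max}+n_{\min}}=\frac{2v}{S(2)}+O(v^2+v\chi).
\tag{14}
$$

It has no threshold and is linear in the intensity.

The spacing also depends on the intensity. To first order in $\chi$, Eq. (13) gives the grating wave number $2+\chi$ in weak light, which is the value $2k_{\rm eff}$ of Refs. [4,8]. In strong light the atoms collect at the antinodes, and the wave number tends to $2+2\chi$.

For the other phase, let $e_\pi(v)$ be the minimum of $H_0/\pi$ over $\pi$-periodic profiles of unit mean density.

**Theorem 5 (LMC region).** Uniformly for $v\le v_{\max}$, ground states satisfy

$$
\liminf_{L\to\infty}\Delta\ge c\,[e_\pi(v)-e(v,0)]-C\chi .
\tag{15}
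$$

If the magnetic roton is unstable and $g_0\ge-\frac12$, there is $D>0$ such that $e_\pi(v)-e(v,0)\ge D-4v$.

The last hypotheses hold, for example, if $-\frac12\le g_0<-\frac32\gamma$ and $\ell$ is large enough. At small susceptibility such a gas is an LMC for $0<v\le D/8$. At any sufficiently large $v$ it is an exact LC, again for small enough $\chi$.

Reference [8] observed that strong light suppresses magnetic order, and traced this to the optical term in the uniform spectrum. Away from the pole that term is of order $v\chi$, whereas the suppression in Theorem 4 persists as $\chi\to0$. In the thermodynamic limit the proof identifies a different cause. The self-made lattice compresses each cell until LHY repulsion dominates.

## VI. Conclusions and outlook

The laser-driven dipolar condensate has a finite thermodynamic limit without retardation. In that limit it is totally reflecting at every nonzero intensity, and only the LC and LMC phases remain. At small susceptibility, the rigid-lattice problem decides between them wherever its ground state is either regular or not $\pi$-periodic.

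These are statements about the lossless one-dimensional mean-field model at fixed transverse widths. The bulk crystal requires $\zeta\gg1$, where absorption and the validity of the LHY term in deep lattices would need separate study. We have not determined the order of the LC–LMC transition. Nor does Theorem 5 decide whether the LMC has a larger unit cell, is aperiodic, or is phase separated.

## Appendix A: The transmission phase

Let $u_L=e^{ix}+re^{-ix}$ for $x\le0$ and $u_L=te^{ix}$ for $x\ge L$. For $x\le0$, $u_R=te^{-ix}$. The outgoing Green function of Eq. (2) is $\mathcal G=u_L(x_>)u_R(x_<)/(2it)$, and perturbation theory gives

$$
\delta\ln t=-\chi\int\mathcal G(x,x)\,\delta n\,dx,\qquad
\delta\mathcal G=-\chi\,\mathcal G\,\delta n\,\mathcal G .
$$

Define $F_{12}=\mathrm{Re}[u_L(x_1)\bar u_L(x_2)+u_R(x_1)\bar u_R(x_2)]$. Both $F_{12}$ and $\mathrm{Im}\,\mathcal G$ solve Eq. (2) in each variable. To the left of the cloud,

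$$
F_{12}=2\cos(x_1-x_2)+2|r|\cos(x_1+x_2-\arg r)=-4\,\mathrm{Im}\,\mathcal G .
$$

Hence $\mathrm{Im}\,\mathcal G=-F_{12}/4$ everywhere, and $\delta\theta/\delta n=\chi F/4$.

Let $Z$ be the solution that equals $\sqrt{2+2|r|}\cos X+i\sqrt{2-2|r|}\sin X$ on the left, where $X=x-\frac12\arg r$. Its real and imaginary parts have Wronskian $2|t|$, and $F_{12}=\mathrm{Re}[\bar Z(x_1)Z(x_2)]$.

The function $J_{12}=\mathrm{Im}[\bar Z(x_1)Z(x_2)]/(2|t|)$ is the solution in $x_2$ with value $0$ and slope $1$ at $x_1$. Therefore $\mathrm{Re}\,\mathcal G$ equals $\frac12\mathrm{sgn}(x_2-x_1)J_{12}$ plus a sum of products of homogeneous solutions. These products drop out of $\theta''=\chi^2\,\mathrm{Im}\iint\mathcal G^2hh$ when $\int hZ^2=\int h|Z|^2=0$. What remains is

$$
\theta''[h]=-\frac{\chi^2}{2}\iint_{x_1<x_2}h(x_1)h(x_2)\,J_{12}F_{12},
\tag{A1}
$$

which is Eq. (7).

Finally, take $u=\mathrm{Im}(e^{i\beta}u_L/t)$. Evaluating it on both sides of the cloud gives

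$$
\varphi(L)=L+\beta,\qquad
\varphi(0)=\beta-\theta+\arg\big(1-e^{-2i\beta}\bar r\,t/\bar t\big),
$$

with the branch fixed by continuity from $n=0$. Since $|r|<1$, the last term is smaller than $\pi/2$ in modulus, and its average over $\beta$ vanishes. Integrating Eq. (5) now gives both parts of Eq. (6).

## Appendix B: Proof of Theorem 1

A stationary state can be taken real. The energy hypothesis implies $\int(\psi'^2+n^{5/2}+W*n)\le CL$.

*Step 1: well-filled intervals.* Divide the box into unit cells, and let $q_j$ be the contribution of cell $j$ to this integral. Its atom number is at most $q_j^{2/5}$. Cells with $q_j>B$ thus hold at most $B^{-3/5}CL$ atoms, which is below $L/4$ for a large fixed $B$. Cells with fewer than $\frac12$ atoms hold at most $L/2$ in total.

At least $cL$ cells remain, and in each of them $n\ge\frac12$ somewhere. Since $|\psi(x_1)-\psi(x_2)|\le\sqrt{B|x_1-x_2|}$ there, we obtain ordered disjoint intervals $I_1,\dots,I_M$ with $M\ge cL$. They have a common fixed length, and on each of them $|\psi|\ge\frac12$ while $\|\psi\|_{H^1}$ and $\int W*n$ are bounded.

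After translation, the densities on all such intervals lie in a compact set of continuous functions. Solutions of Eq. (2) normalized in $C^1(I_j)$ are then also precompact. Their limits are nonzero solutions of an equation $U''+qU=0$ with $q\ge1$.

*Step 2: $vF\le C$ on every $I_j$.* Divide the stationary equation by $\psi$ and integrate it against a test function $\xi$ with $\int\xi=0$. This gives $|v\int F\xi|\le C_\xi$.

Suppose that $v\sup F\to\infty$ along a sequence of intervals. The real and imaginary parts of $Z/\sqrt{\sup F}$ have Wronskian tending to zero. Along a subsequence, therefore, $F/\sup F\to U^2$ for a nonzero solution $U$. The bound above forces $U^2$ to be constant, contradicting $q\ge1$.

*Step 3: local control.* For any angle $\alpha$, $\mathrm{Im}(e^{i\alpha}Z^2)=2w_1w_2$, where $w_1,w_2$ are real solutions with Wronskian $2|t|$. The product of their $C^1$ norms is thus at least $|t|$. A product of two nonzero solutions cannot vanish identically, so compactness gives

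$$
\|\mathrm{Im}(e^{i\alpha}Z^2)\|_{H^{-1}(I_j)}\ge c|t| .
$$

This bounds from below the adjoint of the real-linear map $h\mapsto\int hZ^2$ on $H_0^1(I_j)$. Hence for each $\xi_j\in\mathbb C$ there is a real $h_j\in H_0^1(I_j)$, depending real-linearly on $\xi_j$, with

$$
\int h_jZ^2=\xi_j,\qquad \|h_j\|_{H^1}\le C|\xi_j|/|t| .
$$

*Step 4: a closed loop.* Set $\omega=e^{-2\pi i/M}$, $\xi_j=c_1\omega^j+c_2\omega^{2j}$ and $h=\sum_jh_j$. Then $\int hZ^2=0$. The conditions $\int h=\int h|Z|^2=0$ are two real equations on $(c_1,c_2)\in\mathbb C^2$, so they have a solution with $|c_1|^2+|c_2|^2=1$. Summing geometric series gives

$$
\sum_j|\xi_j|^2=M,\qquad
\mathrm{Im}\sum_{i<j}\bar\xi_i\xi_j=-\frac M2\sum_{k=1}^2|c_k|^2\cot\frac{\pi k}M\le-cM^2 .
$$

By Eq. (7), pairs of distinct intervals contribute at most $-cv\chi M^2/|t|$ to $\mathcal E''$. By Eq. (A1) and Step 2, pairs of points within one interval contribute at most $C\|h\|^2$ in total. The atomic part is

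$$
\frac12\int n\big[(h/n)'\big]^2+\int f''(n)h^2+\iint hWh\le C\|h\|_{H^1}^2 .
$$

Stability therefore requires $cv\chi M^2/|t|\le CM/|t|^2$. With $M\ge cL$, this is Eq. (8). ∎

## Appendix C: Proof of Theorem 2

*Existence.* Place several box states side by side. By Eq. (6), their phases add up to an error of at most $\pi$ per piece. At $\chi=0$ the lattice energies add exactly.

The dipolar energy between different pieces is at most $\frac12\sum_i\int n_i^2\omega_i$, where $\omega_i(x)\le C(1+\text{distance to the ends of piece }i)^{-2}$. Hölder's inequality bounds each term by $C(\int n_i^{5/2})^{4/5}$.

Let $E(\rho,L)$ be the minimal energy at mean density $\rho$. Fill a long box with copies of any state $\psi$ of length $L$ and density $\rho$, plus one remainder of bounded length. This gives

$$
\limsup_{L'\to\infty}\frac{E(\rho,L')}{L'}\le
\frac{\mathcal E[\psi]+C(\int n^{5/2})^{4/5}+C}{L}.
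\tag{C1}
$$

Ground states have $\int n^{5/2}\le CL$, so $E(\rho,L)/L$ converges to a limit $e_\rho$. Mixing two kinds of pieces shows that $e_\rho$ is convex in $\rho$.

We also have $-C\rho\le e_\rho\le f(\rho)+\frac12\hat W(0)\rho^2$. There is therefore a supporting line $e_\rho\ge\mu\rho-P$, with equality at $\rho=1$ and with $\mu,P$ bounded uniformly in $\chi$. Apply Eq. (C1) to many periods of a periodic profile, cut off at both ends. With this $\mu$ and $P$ we obtain

$$
\Omega_\chi[a]\ge0\quad\text{for all }M\pi\text{-periodic }a .
\tag{C2}
$$

*Truncation.* For bounded $\mu,P,v$ there is a level $A$, independent of $\chi$, such that $\tilde a=\min(a,A)$ obeys

$$
\Omega_\chi[a]\ge\Omega_\chi[\tilde a]+\int(a^2-\tilde a^2)\,dy .
\tag{C3}
$$

Indeed, truncation lowers the gradient term. It lowers $m$ and increases $X_{12}$, so it also lowers the dipolar term. With $\nu=a^2$ and $s=\sin^2y$, the $\nu$-derivative of the remaining integrand is

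$$
\frac{f'-\mu-4vs+\chi s(\nu f'-f-P)}{\sigma^2}\ge\frac{\gamma\nu^{3/2}}{2(1+\nu)}\ge1
$$

for large $\nu$. This proves Eq. (C3).

A truncated box profile can be padded with zeros up to the next multiple of $\pi$ and then repeated periodically. Since $\int|x|W<\infty$, this changes $\Omega_\chi$ by $O(1)$.

*Comparison.* Differentiating Eq. (9) and using the bound on $xW'$ gives

$$
|\partial_\chi\Omega_\chi[\tilde a]|\le C\Big(Y+\int\tilde a'^2\Big).
$$

For a truncated ground state the right side is at most $CL$.

Let $a$ be a ground state at susceptibility $\chi$, and take the multipliers $\mu,P$ that belong to another value $\chi'$. Then

$$
\begin{aligned}
[e(v,\chi)-e(v,\chi')]L+o(L)&=\Omega_\chi[a]\\
&\ge\Omega_{\chi'}[\tilde a]+\int(a^2-\tilde a^2)-C|\chi-\chi'|L .
\end{aligned}
\tag{C4}
$$

By padding and Eq. (C2), $\Omega_{\chi'}[\tilde a]\ge-C$. Exchanging $\chi$ and $\chi'$ proves Eq. (10). ∎

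## Appendix D: Proof of Theorem 3

Collect the parameters as $\lambda=(v,\chi,\mu,P)$. For a $\pi$-periodic $b$ and an $M\pi$-periodic $\delta$, define

$$
R(\lambda,b;\delta)=\Omega[b+\delta]-\Omega[b]-\Omega'[b]\delta .
$$

Suppose that $\lambda$, $\sup|\delta|$ and $\|b\|_{H^1(0,\pi)}$ are bounded. We claim that, uniformly in $M$,

$$
R(\lambda,b;\delta)\ge\tfrac14\|\delta'\|^2-C\|\delta\|^2,
\tag{D1}
$$

$$
|R(\lambda,b;\delta)-R(\lambda_0,b_0;\delta)|\le C\varepsilon\|\delta\|_{H^1}^2,
\tag{D2}
$$

where $\varepsilon=|\lambda-\lambda_0|+\|b-b_0\|_{H^1(0,\pi)}$. There are three kinds of terms.

* The local terms without derivatives are $C^3$ functions of $a$, so Taylor's theorem applies.

* The gradient term contributes
$$
\int\big[\sigma(b+\delta)\,\delta'^2+2\chi s(2b+\delta)\,\delta\,b'\delta'+\chi s\,\delta^2b'^2\big].
$$
Use $\sigma\ge1$, the Cauchy–Schwarz inequality, and the cell-by-cell bound
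$$
\int|q|\delta^2\le\|q\|_{L^1(0,\pi)}\big(\kappa\|\delta'\|^2+C_\kappa\|\delta\|^2\big),
$$
which holds for $\pi$-periodic $q$ and every $\kappa>0$.

* The second variation of the dipolar term is a sum of terms quadratic in $\delta$. Each contains $W^{(j)}(X_{12})$ with $j\le2$ and has $j$ integrals over $[y_1,y_2]$. The distance $X_{12}$ is comparable to $z=|y_1-y_2|$, and $\|\int_y^{y+z}|\delta|\,\|\le z\|\delta\|$. Each term is thus bounded by $C\|\delta\|^2\int(1+z)^{-3}dz$. Changing $(\lambda,b)$ alters its coefficients by $O(\varepsilon)$ and $X_{12}$ by $O(\varepsilon z)$, which gives the factor $\varepsilon$ in Eq. (D2).

*Part (a).* Let $(\lambda_0,a_0)$ be regular. The functional is even in $a$. If $a_0+\delta\ge-\frac12\min a_0$, then $\big||a_0+\delta|-a_0\big|\ge|\delta|/3$, so Eq. (11) gives $R\ge c\|\delta\|^2/9$. Combining this with Eq. (D1) yields

$$
R(\lambda_0,a_0;\delta)\ge c_1\|\delta\|_{H^1}^2 .
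\tag{D3}
$$

In particular, the Hessian $\Omega''[a_0]$ is coercive.

Now solve $\Omega'[a]=0$, $\Omega[a]=0$ and $N=L$ for a $\pi$-periodic $a$ and for $\mu,P$. Consider a null vector $(\delta,\delta\mu,\delta P)$ of the linearized system. The second equation gives $\delta\mu=\delta P$. The other two give

$$
\Omega''\delta=\delta\mu\,(N-L)',\qquad (N-L)'\delta=0 .
$$

Hence $\Omega''(\delta,\delta)=0$ and $\delta=0$. Since $(N-L)'=2a(1+\chi s)/\sigma^2\neq0$, also $\delta\mu=0$.

The implicit function theorem thus gives a smooth family $a_*$ for nearby $(v,\chi)$. Its gradient is $\pi$-periodic, so $a_*$ is critical under $M\pi$-periodic variations as well. For $0\le a\le A$ and $\delta=a-a_*$, Eqs. (D2) and (D3) give

$$
\Omega_\chi[a]=R(\lambda,a_*;\delta)\ge(c_1-C\varepsilon)\|\delta\|_{H^1}^2 .
$$

Equation (C3) and $(a-\tilde a)^2\le a^2-\tilde a^2$ extend Eq. (11) to all $a\ge0$.

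*Part (b).* For a box state, truncation, padding and Eq. (11) give

$$
H_\chi[a]-(\mu-P)L=\Omega_\chi[a]\ge c\|a-a_*\|^2-C .
$$

For the upper bound, use whole periods of the crystal, joined to the walls by two pieces of bounded length and unit mean density. This state has energy $(\mu-P)L+O(1)$. Thus $e=\mu-P$, and Eq. (12) follows.

*Part (c).* Integrating Eq. (5) over one period gives Eq. (13). By uniqueness and the symmetry $y\to-y$, $a_*$ is even. The solution $u$ with $\varphi(0)=0$ is then odd, and its next zero is at $x=d$. Periodicity gives $u(x+d)=\Lambda u(x)$ with $\Lambda<0$. Oddness gives $u'(-d)=u'(d)$, so $\Lambda^{-1}=\Lambda$ and $\Lambda=-1$. ∎

## Appendix E: Proof of Theorem 4

At $\chi=0$, let $a_*>0$ minimize $H_0$ among $\pi$-periodic profiles of unit mean density. Let $\mu$ be its multiplier, and fix $P$ by $\Omega_0[a_*]=0$. The operator

$$
\mathcal A=-\partial_y^2-4v\sin^2y+f'(a_*^2)+W*a_*^2-\mu
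$$

annihilates the positive function $a_*$. Hence $\mathcal A\ge0$ for every period $M\pi$.

With $\delta=a-a_*$, we have the identity

$$
\Omega_0[a]=\langle\delta,\mathcal A\delta\rangle+\int B
+\tfrac12\big\langle a^2-a_*^2,\,W*(a^2-a_*^2)\big\rangle,
$$

where $B=f(a^2)-f(a_*^2)-f'(a_*^2)(a^2-a_*^2)$. The last term is nonnegative. Taylor's formula and the concavity of the square root give

$$
B\ge\beta(a+a_*)\,\delta^2,\qquad \beta(q)=q^2\big(\tfrac12g_0+\tfrac14\gamma q\big).
$$

*Case 1.* If $g_0\ge0$, then $\beta(a+a_*)\ge\frac14\gamma\min a_*^3>0$, which proves Eq. (11).

*Case 2.* A trial peak of width $v^{-1/4}$ gives

$$
\int_0^\pi(a_*'^2+4va_*^2\cos^2y)\,dy\le C\sqrt v .
$$

It follows that $\sup a_*^2\le Cv^{1/4}$. Integrating $a_*\mathcal Aa_*=0$ then gives $|\mu+4v|\le C\sqrt v$. Therefore $\mathcal A=-\partial_y^2+4v\cos^2y+U$ with $|U|\le C_2\sqrt v$.

In the variable $\xi=v^{1/4}(y-\pi/2)$, the function $v^{-1/8}a_*$ is a positive solution of a linear equation whose coefficient is bounded by $4\xi^2+C_2$. By the trial bound, half of its mass per cell lies in a fixed $\xi$-interval. Harnack's inequality gives $a_*\ge cv^{1/8}$ on the set $\Sigma=\{4v\cos^2y\le2C_2\sqrt v\}$.

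Let $-C_1=\min_{q\ge0}\beta(q)$ and $\kappa=(C_1+1)/(C_2\sqrt v)$, which is at most $1$ for large $v$. As quadratic forms,

$$
\mathcal A\ge\kappa\mathcal A\ge\kappa\,(4v\cos^2y-C_2\sqrt v).
$$

Outside $\Sigma$ the right side is at least $C_1+1$. On $\Sigma$ it is at least $-(C_1+1)$, while $\beta(a+a_*)\ge C_1+2$ for large $v$. Thus $\Omega_0[a]\ge\|\delta\|^2$.

*Case 3.* At coupling $g_0-\epsilon$, Eq. (C2) holds and the uniform state has $\Omega=0$. Restore $g_0$, and raise $\mu$ by $\epsilon$ and $P$ by $\epsilon/2$. This adds to $\Omega$ the term

$$
\frac\epsilon2\int\frac{(a^2-1)^2}{\sigma}\,dy\ge\frac\epsilon2\|a-1\|^2 ,
$$

because $\sigma\le(a+1)^2$. ∎

## Appendix F: Proof of Theorem 5

Equations (C4) and (10), with $\chi'=0$, show that both $\Omega_0[\tilde a]$ and $\int(a^2-\tilde a^2)$ are at most $C\chi L+o(L)$. In particular, $\tilde a^2$ has mean $1+O(\chi)+o(1)$.

Pad $\tilde a$ to $M$ cells, and define the $\pi$-periodic profile

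$$
\bar a(y)^2=\frac1M\sum_{j=0}^{M-1}\tilde a(y+j\pi)^2 .
$$

The Cauchy–Schwarz inequality gives $\int\bar a'^2\le\int\tilde a'^2$. The other terms of $\Omega_0$ differ between the two profiles by at most $C\sqrt Y\|\tilde a-\bar a\|$. Rescaling $\bar a$ to unit mean density changes its energy per length by $O(\chi)+o(1)$. Hence

$$
e_\pi(v)-e(v,0)\le C\chi+C\|\tilde a-\bar a\|/\sqrt Y+o(1).
$$

For any $\pi$-periodic $b$ with values in $[0,A]$, the triangle inequality gives $\|\tilde a-\bar a\|\le2\|\tilde a-b\|$. Clipping to $[0,A]$ does not increase distances, so $\|\tilde a-\bar a\|\le2\sqrt Y\Delta+O(1)$. This proves Eq. (15).

For the second claim, let $a$ be $\pi$-periodic with $\langle a^2\rangle=1$, and put $T=\langle a'^2\rangle$. Then $\sup a^2\le1+\pi\sqrt T$. This bound and Poincaré's inequality give

$$
\langle(a^2-1)^2\rangle\le\min\big\{\pi\sqrt T,\ (1+\pi\sqrt T)\,T\big\}\le4T .
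$$

The last step uses the second entry if $\pi\sqrt T\le3$ and the first entry otherwise.

The LHY and dipolar terms are minimized by the uniform state. At $v=0$, the energy density of $a$ therefore exceeds the uniform value by at least $T+\frac12g_0\langle(a^2-1)^2\rangle$. This is nonnegative for $g_0\ge-\frac12$, so $e_\pi(0)$ is the uniform energy density.

If $S(p)<0$ for some $p$, the same holds for a rational $p$, and a weak modulation at that wave number lowers the energy. Thus $D=e_\pi(0)-e(0,0)>0$. Finally, $e_\pi(v)\ge e_\pi(0)-4v$ and $e(v,0)\le e(0,0)$. ∎
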